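\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{{\cal G}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\R}{{\cal R}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\centerline{\bf DARBOUX INTEGRABLE EQUATIONS}
\centerline{\bf AND CONTRACTIONS OF TODA CHAINS}
\vspace*{0.2truein}
\centerline{\footnotesize Claude. Autonomous unpublished manuscript}

\begin{abstract}
We describe all Darboux integrable systems $u_{xy}=F(u)$, for any number of components and any holomorphic $F$. They consist of a finite Toda chain, free fields and a triangular sequence of linear equations subject to finitely many Serre relations. The possible linear operators are listed, and every nontrivial one comes from a contraction of a Toda chain.
\end{abstract}

\section{Introduction}
\noindent
The Toda chains of semisimple algebras are the basic Darboux integrable systems of the form \cite{Lez}
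\begin{equation}\label{eq}
u_{xy}=F(u),\qquad u\in V=\C^n .
\end{equation}
Leznov and Saveliev \cite{LS} attached exactly solvable systems to general graded algebras. Gromov, Kostyakov and Kuratov \cite{GKK} showed that a contraction detaches some fields from a Toda chain and keeps it integrable. In the opposite direction, Leznov, Smirnov and Shabat \cite{LSS} related the integrability of (\ref{eq}) to the finite dimension of its characteristic algebra. Shabat and Yamilov \cite{SY} proved that, among the systems $u^i_{xy}=\exp\sum_j a_{ij}u^j$ with $\det a\ne0$, this singles out the Cartan matrices. See \cite{ZMHS,MS} for later work, and \cite{Lau} for one-dimensional chains on Takiff algebras. We know of no classification for $n\ge2$ that does not prescribe the form of $F$.

Here $F$ is an arbitrary holomorphic map, and no Lagrangian is assumed. We prove that every Darboux integrable system (\ref{eq}) comes from a finite-dimensional, generally nonsemisimple, algebra (Theorem 1). The main result is a necessary and sufficient normal form (Theorem 2), which shows that the splitting observed in \cite{GKK} is a general law. We then give explicit lists for one split block, for two components, and for all sums of exponentials.

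\section{Algebras}

\subsection{Graded algebra of an equation}
\noindent
Let $\G=\bigoplus_{k\in\mathbb Z}\G_k$ be a complex Lie algebra with abelian $\G_0=V$, and let $\Lambda\in\G_1$, $\bar\Lambda\in\G_{-1}$. The zero curvature condition
$[\partial_x-u_x+\bar\Lambda,\ \partial_y+\exp(\ad u)\Lambda]=0$
is (\ref{eq}) with
\begin{equation}\label{toda}
F(u)=[\exp(\ad u)\Lambda,\bar\Lambda].
\end{equation}
We write $\G_\pm$ for the positive and negative parts.

Conversely, let $F$ be holomorphic in a domain containing $0$. Let $M$ be the span of $F$ and all its partial derivatives, so that $M=S(V)F$, where $S(V)$ acts by differential operators with constant coefficients. Suppose that $\dim M<\infty$. This means that $F$ is a quasipolynomial, that is, a finite sum of polynomials times exponentials of linear forms. Place $M$ in degree $1$ and a copy $\bar M$ in degree $-1$, and put
\begin{equation}\label{loc}
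[v,p]=\partial_vp,\qquad [v,\bar p]=-\overline{\partial_vp},\qquad
[aF,\overline{bF}]=(abF)(0)
\end{equation}
for $v\in V$, $p\in M$, $a,b\in S(V)$. The last bracket depends only on $aF$ and $bF$ and is $V$-invariant, so (\ref{loc}) is a local Lie algebra.

By Kac's construction \cite{Kac}, it generates a graded algebra $\hat\G$ in which $\hat\G_+$ and $\hat\G_-$ are free on $M$ and $\bar M$. Let $J$ be the largest graded ideal with $J_0=0$, and put $\G(F)=\hat\G/J$. The pairing in (\ref{loc}) has no kernel, so $J_{\pm1}=0$. Formula (\ref{toda}) holds with $\Lambda=F$, $\bar\Lambda=\bar F$. We use three properties of $\G(F)$.

(a) An element of positive degree commuting with $\G_{-1}(F)$ is zero, since the ideal it generates lies in positive degrees.

(b) The map $v\mapsto-v$, $p\leftrightarrow\bar p$ preserves (\ref{loc}). Hence $\G_+(F)\cong\G_-(F)$.

(c) If $F$ is given by (\ref{toda}) in a finite-dimensional $\G$, then $\G(F)$ is a subquotient of $\G$. Indeed, take the subalgebra generated by $V,\Lambda,\bar\Lambda$ and divide by its largest graded ideal with trivial part of degree $0$. By the argument of (a) and differentiation of (\ref{toda}), the local part of the quotient is (\ref{loc}). So the quotient is $\G(F)$.

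\subsection{Characteristic algebra}
\noindent
Let $u_k=\partial_x^ku$ have weight $k$, and let $P$ be the polynomial ring in the components of $u_1,u_2,\dots$. Denote by $D_x,D_y$ the total derivatives and by $D$ the restriction of $D_x$ to $P$. For $p\in M$ define a derivation of $P$ by
\begin{equation}\label{X}
X_p(u_k)=(D_x^{k-1}p)|_{u=0}.
\end{equation}
It lowers the weight by one. Setting $u_2=u_3=\dots=0$ in (\ref{X}) recovers the Taylor series of $p$, so $X_p=0$ only for $p=0$.

Let $\dim M<\infty$ and extend $X$ to a homomorphism on the free algebra $\hat\G_+$. We find its kernel by commuting with $D$, a device taken from \cite{SY,LSS}. Let $v_i$ be the basis of $V$, put $\delta\xi=[\xi,\bar\Lambda]$, and set $X_v=0$ for $v\in V$. Then
\begin{equation}\label{XD}
[X_\xi,D]=\sum_iu_1^iX_{[v_i,\xi]}+X_{\delta\xi},\qquad \xi\in\hat\G_+ .
\end{equation}
For $\xi\in M$ this follows from $D_x=D+\sum u_1^i\partial/\partial u^i$. Denote the right side by $T(\xi)$. The vector $X_\xi(u_1)$ is the component of degree $0$ of $\delta\xi$. Since $\ad v_i$ and $\delta$ are derivations, this gives
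$T([\xi,\eta])=[T(\xi),X_\eta]+[X_\xi,T(\eta)]$.
The left side obeys the same rule, and (\ref{XD}) follows by induction.

Let $\xi\in J_k$, $k\ge2$. Then $X_\xi(u_1)=0$, and $X_{\delta\xi}=0$ by induction on $k$. So (\ref{XD}) gives
$$X_\xi(u_{j+1})=DX_\xi(u_j)+\sum_i u_1^iX_{[v_i,\xi]}(u_j).$$
Induction on $j$, for all $\xi\in J_k$ together, yields $X_\xi=0$.

For the opposite inclusion let $K$ be the fraction field of $P$ and $Q=\hat\G_1\oplus\dots\oplus\hat\G_k$. Let $Y\subset K\otimes Q$ be the kernel of the $K$-linear extension of $X$. By (\ref{XD}), $Y$ is stable under
$$\nabla=D-\sum_i u_1^i\ad v_i-\delta',$$
where $\delta'$ is $\delta$ with the component of degree $0$ dropped. Take the reduced echelon basis $\zeta_j$ of $Y$ with respect to a basis of $Q$. The pivot coordinates of $D\zeta_j$ vanish. Expanding $\nabla\zeta_j$ in the $\zeta_l$, we therefore find that $D$ of each coordinate is a polynomial in $u_1$ and the coordinates.

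Suppose that $u_s$, $s\ge1$, is the highest variable occurring in these coordinates. Then $D$ of one of them contains $u_{s+1}$, which is impossible. So the $\zeta_j$ are constant and $Y=K\otimes(Q\cap\ker X)$. Comparing the coefficients of $1$ and $u_1^i$ in $\nabla\zeta_j\in Y$ shows that $\ker X$ is stable under $\ad V$ and $\delta'$. This kernel is graded and has no part of degree $1$. Hence it is an ideal of $\hat\G$ and lies in $J$. Thus we have

\medskip\noindent
{\bf Lemma 1.} {\it If $\dim M<\infty$, the fields $X_p$ generate a Lie algebra isomorphic to $\G_+(F)$.}

\subsection{Admissible modules}
\noindent
Let $\Ss$ be a semisimple algebra with Cartan subalgebra $\Hh$, simple roots $\alpha_i$ and Chevalley generators $e_i,h_i,f_i$. The height of a weight $\nu$ is $\nu(\rho^\vee)$, where $\alpha_i(\rho^\vee)=1$. Let $N(\lambda)$ be the irreducible module of highest weight $\lambda$ and $N_0(\lambda)$ its zero weight space. We call $\lambda$ {\it admissible} if $0$ is a weight of $N(\lambda)$ and is the only weight of height zero.

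Let $\lambda$ be admissible. A weight $\nu$ of positive height has $\nu(h_i)>0$ for some $i$, so $\nu-\alpha_i$ is a weight. By induction $\nu$ is a sum of simple roots. In particular, {\it the weights of height one are simple roots}. The same holds with opposite signs for negative heights.

A vector not proportional to a root is orthogonal to a regular vector. One of its Weyl conjugates is then orthogonal to a strictly dominant vector and has coefficients of both signs. Consequently all weights of $N(\lambda)$ are multiples of roots. In particular, either $\lambda=0$ or $\lambda=k\beta$, where $k$ is a positive integer and $\beta$ is a dominant root of one simple ideal.

Suppose this ideal has rank at least two. Take a plane through $\beta$ whose roots form $A_2$, $B_2$ or $G_2$, and let $\gamma,\gamma'$ be the two neighbours of $\beta$ in it. Then $\gamma+\gamma'=c\beta$, where $c=2$ for a short root of $B_2$, $c=3$ for a short root of $G_2$, and $c=1$ otherwise. If $k>c$, the weight $\lambda-\gamma=(k-c)\beta+\gamma'$ lies strictly between two adjacent root directions. Hence $k\le c$.

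So $k\ge2$ requires a short root lying in no plane of type $A_2$, which leaves $B_r$ and $G_2$. For $G_2$ and $k=3$, subtracting a short root at angle $60^\circ$ to $\beta$ gives a weight not proportional to a root. Thus $k\le2$.

Conversely, all nonzero weights of the remaining modules are multiples of roots and so have nonzero height. For $k=2$ one sees this in the traceless symmetric squares of $\C^{2r+1}$ and $\C^7$. Let $\theta$ and $\theta_s$ be the highest root and the highest short root. We have proved

\medskip\noindent
{\bf Lemma 2.} {\it The admissible weights are $0$ and the following weights of one simple ideal:}
\begin{equation}\label{list}
\theta\ \ (\text{any type}),\qquad \theta_s\ \ (B_r,C_r,F_4,G_2),\qquad
2\theta_s\ \ (B_r,G_2),\qquad m\theta\ \ (A_1,\ m\ge2).
\end{equation}

\section{Integrable equations}

\subsection{Integrals}
\noindent
We call (\ref{eq}) {\it Darboux integrable} if, for some $m\ge1$, there is a holomorphic $\C^n$-valued function $\Omega(x,y,u,u_1,\dots,u_m)$ on some open set such that
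\begin{equation}\label{DI}
D_y\Omega=0,\qquad \det(\partial\Omega/\partial u_m)\ne0 .
\end{equation}
This is the usual complete set of integrals \cite{ZMHS}, brought to a common order by $D_x$. The second complete set is obtained by exchanging $x$ and $y$.

Assume (\ref{DI}). The coefficient of $u_y$ in $D_y\Omega$ shows that $\Omega$ does not depend on $u$. The remaining identity is holomorphic in $u$, so we may continue it to $u=0$ and expand there. Thus $\Omega$ is annihilated by $\partial_y+X_F$ and by all $X_p$ with $p\in M'$, where $M'$ is spanned by the derivatives of $F$ of positive order. The same is true of all $D_x^j\Omega$.

Since $\partial(D_x^j\Omega)/\partial u_{m+j}$ is invertible, a derivation of $P$ that annihilates these functions and $u_1,\dots,u_{m-1}$ is zero. Apply this first to $X_p$, where $p\in M'$ has zero Taylor coefficients up to order $m-2$. We get $p=0$, so $\dim M<\infty$.

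Next let $\xi\in\hat\G_k$ with $k\ge\max(m,2)$. The field $X_\xi$ annihilates the integrals, because $\partial_y$ drops out of commutators. It annihilates $u_1,\dots,u_{m-1}$ because it lowers the weight by $k$. So $X_\xi=0$. By Lemma 1 and (b), $\dim\G(F)<\infty$.

Conversely, let $\dim\G(F)<\infty$. The fields $X_\xi$ lower the weight, so they integrate to an action of a unipotent group on the space $V^m$ of $(u_1,\dots,u_m)$. The dimension of a generic orbit is bounded and does not decrease with $m$. Choose $m$ for which it is the same on $V^m$ and $V^{m-1}$. Then the tangent space of a generic orbit contains no nonzero vector along $u_m$.

For a unipotent group, the rational invariants are quotients of polynomial invariants, and their transcendence degree is the codimension of a generic orbit \cite{PV}. So some $n$ polynomial invariants have a nondegenerate Jacobian in $u_m$. They satisfy $D_y\Omega=X_{F(u+\,\cdot\,)}\Omega=0$, since $M$ is translation invariant. Together with (c) this gives

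\medskip\noindent
{\bf Theorem 1.} {\it The system (\ref{eq}) is Darboux integrable if and only if $F$ has the form (\ref{toda}) in a finite-dimensional graded Lie algebra with abelian $\G_0=V$. In that case one can take $\G=\G(F)$ and choose the integrals in $P$.}

\subsection{Splitting}
\noindent
We now derive the form of the equations when $\G=\G(F)$ is finite-dimensional. Let $\R$ be the radical of $\G$ and $d$ the grading derivation. A reductive group of automorphisms preserves some Levi subalgebra \cite{Mos}, so $\G=\Ss\oplus\R$ with $\Ss$ graded. We allow $\Ss=0$.

The derivation $d$ is inner on $\Ss$ and $\Ss_0$ is abelian, so $\Ss_0=\Hh$ is a Cartan subalgebra. Since $\Ss_+$ is generated by $\Ss_1$, the grading of $\Ss$ is by height. The projections of $\Lambda,\bar\Lambda$ to $\Ss$ generate $\Ss_{\pm1}$ under $\Hh$, so they involve every simple root. After a choice of generators and a shift of $u$ along $\Hh$, they equal $\sum e_i$ and $\sum f_i$.

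The operator $d-\ad\rho^\vee$ commutes with $\Ss$. Hence $\G$ is a sum of irreducible $\Ss$-modules, in each of which the degree is the height plus a constant. The degrees of a summand fill an interval of integers. If this interval contains $0$, then $\Hh$ acts trivially in degree $0$, because $\G_0$ is abelian. So the constant is zero and the summand is admissible. Otherwise the summand lies in $\G_+$ or in $\G_-$, and can meet $\G_1$ only in its lowest weight space. Therefore
\begin{equation}\label{wts}
\text{every weight of $\G_1$ is $\alpha_i$ or $-\mu$, with $\mu$ dominant integral.}
\end{equation}

Take a maximal chain of graded ideals of $\G$ descending from $[\G,\R]$ to $0$, and let $N$ be one of its quotients with $N_0\neq0$. It is an irreducible module over $\G\oplus\C d$. By Lie's theorem the solvable ideal $\R$ acts on it by scalars. These scalars vanish: $\R_k$ shifts the degree for $k\ne0$, and $\R_0$ annihilates $N_0$. So $\R$ acts trivially, and $N=N(\lambda)$ with $\lambda$ admissible.

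Number these quotients $N(\lambda_1),\dots,N(\lambda_\ell)$ from the top. Choosing complements, we get
$$
V=\Hh\oplus Z\oplus W,\qquad W=[\G,\R]_0=\bigoplus_j N_0(\lambda_j),\qquad \R_0=Z\oplus W.
$$
Write $u=\varphi+z+w$ and $w=\sum w_j$. We call the $w_j$ {\it blocks}.

The algebra $\G/[\G,\R]$ is the sum of $\Ss$ and a centre, which gives the equations for $\varphi$ and $z$. For $w_j$, pass to the quotient of $\G$ in which $N(\lambda_j)$ is an ideal. It is an abelian ideal commuting with the image of $\R$. With $u'=\varphi+z+w_1+\dots+w_{j-1}$ we have there
$$
F(u)=F(u')+[\exp(\ad u')[w_j,\Lambda],\bar\Lambda]
=F(u')+\sum_{i,l}e^{\alpha_i(\varphi)}f_le_iw_j .
$$
The terms with $l\ne i$ vanish by admissibility. Using (\ref{wts}), we arrive at
\begin{equation}\label{NF}
\begin{aligned}
\varphi_{xy}&=\sum_ie^{\alpha_i(\varphi)}h_i,\qquad\qquad z_{xy}=0,\\
(w_j)_{xy}&=\sum_ie^{\alpha_i(\varphi)}\bigl(f_ie_iw_j+A_{ij}\bigr)
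+\sum_\mu e^{-\mu(\varphi)}B_{\mu j},\qquad j=1,\dots,\ell .
\end{aligned}
\end{equation}
Here $w_j\in N_0(\lambda_j)$, each $\lambda_j$ is zero or belongs to (\ref{list}), and $\mu$ runs over finitely many dominant integral weights. The coefficients $A_{ij},B_{\mu j}$ depend only on $z,w_1,\dots,w_{j-1}$. They are quasipolynomials, and are polynomial in $w$ because $[\G,\R]$ consists of $\ad$-nilpotent elements. We call any system with these properties a {\it split chain}.

If all $\lambda_j=0$, then $\R_0$ commutes with $\Ss$ and $\R_{\pm1}$ has no weight $\pm\alpha_i$. In that case the construction gives $A_{ij}=0$.

\subsection{Serre relations}
\noindent
It remains to add conditions that make a split chain integrable. For any split chain, $M=\bigoplus M_\gamma$, where the elements of $M_\gamma$ depend on $\varphi$ through the factor $e^{\gamma(\varphi)}$. Let $E_i$ be the component of $F$ in $M_{\alpha_i}$. Consider the relations
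\begin{equation}\label{serre}
(\ad X_{E_i})^{k}X_p=0\qquad\text{for all }i,\ \gamma\text{ and }p\in M_\gamma .
\end{equation}
For $\gamma\ne\alpha_i$ we put $k=1-\gamma(h_i)$. For $\gamma=\alpha_i$ we take the least $k\ge1$ such that $(k+1)\alpha_i$ is not a weight of any $N(\lambda_j)$. These are finitely many algebraic conditions: by Lemma 1 and (a), each is checked by taking $k+1$ brackets with basis elements of $\bar M$.

The chain obtained in Section 3.2 satisfies (\ref{serre}). Indeed, $\xi=(\ad E_i)^kp$ has degree $k+1$ and weight $\gamma+k\alpha_i$. If $\gamma\ne\alpha_i$, its $h_i$-eigenvalue is $k+1$, and $(\ad f_i)^{k+1}$ is injective on this eigenspace. The image of $\xi$ has degree $0$ and weight $\gamma-\alpha_i\ne0$, so it is zero, and $\xi=0$. If $\gamma=\alpha_i$, the degree of $\xi$ equals its height, so $\xi$ lies in the admissible summands of $\G$. None of them has the weight $(k+1)\alpha_i$, and again $\xi=0$.

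Conversely, take any split chain satisfying (\ref{serre}). The cases $p=E_l$ are the Serre relations of $\Ss_+$, so the $X_{E_i}$ generate a quotient of $\Ss_+$. Let $M^\circ$ be spanned by all $M_{-\mu}$ and by the derivatives of the $E_i$ in $z,w$ of positive order. Then $M$ is spanned by the $E_i$ and $M^\circ$.

For any positive integers $k_i$ the module $U(\Ss_+)/\sum_i U(\Ss_+)e_i^{k_i}$ is finite-dimensional \cite[\S21.4]{Hum}. Hence $X(M^\circ)$ generates a finite-dimensional module $B$ under the $\ad X_{E_i}$.

Give $w_j$ and its $x$-derivatives a new degree $d_j$, and give $\varphi,z$ and their derivatives degree $0$. Choose integers $0<d_1<\dots<d_\ell$ such that $A_{ij},B_{\mu j}$ have degree less than $d_j$. By (\ref{X}), the $X_{E_i}$ do not raise this degree, while the fields in $X(M^\circ)$, and hence in $B$, lower it. A commutator of more than $d_\ell$ elements of $B$ therefore annihilates all generators of $P$.

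So $B$ generates a finite-dimensional algebra, normalized by the $X_{E_i}$. By Lemma 1 and (b), $\G(F)$ is finite-dimensional, and Theorem 1 applies.

Finally, we show that (\ref{serre}) is automatic when all $\lambda_j=0$ and all $A_{ij}=0$. In any Lie algebra, the relations $[e,f]=h$, $[h,e]=ae$, $[h,p]=bp$, $[f,p]=0$ imply
\begin{equation}\label{sl2}
[f,(\ad e)^kp]=-k\bigl(b+\tfrac{k-1}{2}\,a\bigr)(\ad e)^{k-1}p .
\end{equation}
In the present case $M_{\alpha_i}=\C E_i$ and $[E_i,\bar E_i]=h_i$, so only $\gamma\ne\alpha_i$ needs checking. Also $[M_\gamma,\bar M_{\gamma'}]=0$ for $\gamma\ne\gamma'$, because $V$ has weight zero. By (\ref{sl2}), $\xi=(\ad E_i)^kp$ commutes with $\bar E_i$.

For $q\in M_{\gamma'}$ with $\gamma'\ne\alpha_i$ we have $[\xi,\bar q]=(\ad E_i)^k[p,\bar q]$. If $\gamma=\gamma'=-\mu$, then $[p,\bar q]$ lies in $W$ and commutes with $E_i$. If $\gamma=\gamma'=\alpha_l$, we get a multiple of $(\ad E_i)^kh_l$. It vanishes, since either $k\ge2$ or $\alpha_i(h_l)=0$. So $\xi=0$ by (a). Thus we have

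\medskip\noindent
{\bf Theorem 2.} {\it The system (\ref{eq}) is Darboux integrable if and only if an affine change of $u$ brings it to a split chain (\ref{NF}) satisfying (\ref{serre}). If all $\lambda_j=0$, one can take $A_{ij}=0$, and then every choice of the coefficients $B_{\mu j}$ of a split chain is integrable.}

\medskip
Say that a system {\it splits} if $F(u)$ modulo $V'$ depends only on $u$ modulo $V'$, for some subspace $0\ne V'\ne V$. From (\ref{NF}) we read off

\medskip\noindent
{\bf Corollary 1.} {\it A Darboux integrable system (\ref{eq}) that does not split is, up to an affine change, the Toda chain of a simple Lie algebra or the scalar equation $u_{xy}={\rm const}$.}

\subsection{Contraction}
\noindent
Let $\tilde\Ss$ be semisimple, and let $\Ss\subset\tilde\Ss$ be a simple subalgebra whose principal $sl(2)$ is principal in $\tilde\Ss$. Then $\Lambda=\sum e_i$ and $\bar\Lambda=\sum f_i$, taken in $\Ss$, define by (\ref{toda}) the Toda chain of $\tilde\Ss$, up to a shift of the fields.

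Write $\tilde\Ss=\Ss\oplus N$ as an $\Ss$-module, and multiply $N$ by $\varepsilon$. As $\varepsilon\to0$ the algebra contracts to $\Ss\ltimes N$ with $N$ abelian. In the equations this is the substitution $u=\varphi+\varepsilon w$. The limit is the Toda chain of $\Ss$ together with one equation
\begin{equation}\label{block}
w_{xy}=L_\lambda(\varphi)w,\qquad L_\lambda(\varphi)=\sum_ie^{\alpha_i(\varphi)}f_ie_i,\qquad w\in N_0(\lambda),
\end{equation}
for each summand $N(\lambda)$ of $N$. Denote this equation by $w(\lambda)$. The standard embeddings of this kind \cite{Dyn} give
\begin{align*}
\Ss+\Ss&\to\Ss+w(\theta), & D_{r+1}&\to B_r+w(\theta_s),\\
A_{2r-1}&\to C_r+w(\theta_s), & E_6&\to F_4+w(\theta_s),\\
A_{2r}&\to B_r+w(2\theta_s), & A_6&\to G_2+w(\theta_s)+w(2\theta_s),
\end{align*}
$$
A_m\to A_1+w(2\theta)+\dots+w(m\theta).
$$
All weights of (\ref{list}) occur here. Thus every nonzero operator $L_\lambda$ on the diagonal of a Darboux integrable system is produced by a contraction of a finite Toda chain.

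\section{Explicit lists}

\subsection{One block}
\noindent
Suppose that Section 3.2 gives $Z=0$ and $\ell=1$. A minimal graded ideal $I\subset[\G,\R]$ has $I_0\ne0$, by the definition of $\G(F)$. So $I=N(\lambda)$, $I_0=\R_0$ and $[\R,I]=0$. As an $\Ss$-module, $\R=I\oplus C_+\oplus C_-$ with $C_\pm\subset\G_\pm$. Accordingly,
$$
\Lambda=\sum_i(e_i+a_i)+\sum_\mu p_\mu,\qquad
\bar\Lambda=\sum_i(f_i+b_i)+\sum_\mu q_\mu .
$$
Here $a_i,b_i\in I$ have weights $\alpha_i,-\alpha_i$. The vector $p_\mu\in C_+$ is a lowest vector of weight $-\mu$, and $q_\mu\in C_-$ is a highest vector of weight $\mu$. The brackets of $C_\pm$ with $\Ss\oplus I$ have no part of degree $0$. So (\ref{toda}) gives
$$
w_{xy}=L_\lambda(\varphi)w+\sum_ie^{\alpha_i(\varphi)}(e_ib_i-f_ia_i)
+\sum_\mu e^{-\mu(\varphi)}[p_\mu,q_\mu].
$$

The middle sum can be removed. By $sl(2)$ theory, $e_ib_i-f_ia_i=f_ia_i'$ for some $a_i'\in I$ of weight $\alpha_i$. The principal $sl(2)$ shows that $\sum e_i$ maps $I_0$ onto $I_1$. Hence $a_i'=e_iw_0$ with one $w_0$ for all $i$, and we shift $w$ by $w_0$.

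Put $c_\mu=[p_\mu,q_\mu]$. Since $e_iq_\mu=0$ and $e_i^{\mu(h_i)+1}p_\mu=0$, we obtain
\begin{equation}\label{one}
w_{xy}=L_\lambda(\varphi)w+\sum_\mu e^{-\mu(\varphi)}c_\mu,\qquad
c_\mu\in N_0(\lambda),\quad e_i^{\mu(h_i)+1}c_\mu=0\ \text{ for all }i.
\end{equation}

Conversely, take finitely many such $c_\mu$. Let $p_\mu\in N(\mu)^*$ and $q_\mu\in N(\mu)$ be the lowest and highest vectors. By the theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}, the conditions in (\ref{one}) hold exactly when there is an $\Ss$-map $N(\mu)^*\otimes N(\mu)\to N(\lambda)$ sending $p_\mu\otimes q_\mu$ to $c_\mu$. Use these maps as the only nonzero brackets in the ideal of
$$
\G=\Ss\ltimes\Bigl(N(\lambda)\oplus\bigoplus_\mu\bigl(N(\mu)^*\oplus N(\mu)\bigr)\Bigr).
$$
Grade $\Ss$ and $N(\lambda)$ by height, and put $\deg p_\mu=1$, $\deg q_\mu=-1$. Then $\G_0=\Hh\oplus N_0(\lambda)$ is abelian, and $\Lambda=\sum e_i+\sum p_\mu$, $\bar\Lambda=\sum f_i+\sum q_\mu$ give (\ref{one}). Thus we have

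\medskip\noindent
{\bf Theorem 3.} {\it Up to affine changes, the Darboux integrable systems with $Z=0$ and one block are Toda chains with one added equation (\ref{one}), where $\lambda$ is admissible. Every system of this form is Darboux integrable.}

\subsection{Two components}
\noindent
Let $n=2$. If $\Ss$ has rank two, nothing splits off. If it has rank one, the second field is free or is a block with $\lambda=m\theta$, $m\ge0$. For $c\in N_0(m\theta)$, $c\ne0$, we have $f_1e_1c=m(m+1)c$, and $e_1^{k+1}c=0$ exactly when $k\ge m$. If $\Ss=0$, the last part of Theorem 2 applies. This gives

\medskip\noindent
{\bf Corollary 2.} {\it Up to affine changes, the Darboux integrable systems (\ref{eq}) with two components are exactly the Toda chains of $A_1+A_1$, $A_2$, $B_2$, $G_2$ and}
\begin{align}
\varphi_{xy}&=e^{2\varphi}, & w_{xy}&=m(m+1)e^{2\varphi}w+\sum_{k\ge m}c_ke^{-k\varphi};\label{two}\\
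z_{xy}&=0, & w_{xy}&=\text{a quasipolynomial in }z;\\
v_{xy}&=1, & w_{xy}&=\text{a polynomial in }v.
\end{align}
{\it In (\ref{two}), $m\ge0$ and $k$ are integers, and the sum is finite with arbitrary constants $c_k$.}

\medskip
For example, take $w_{xy}=2e^{2\varphi}w+e^{-\varphi}$ in (\ref{two}). Put $T=\varphi_{xx}-\varphi_x^2$ and $R=w_{xx}-2\varphi_xw_x$. Then $D_yT=0$, $D_yR=3(e^{-\varphi})_x$ and $(e^{-\varphi})_{xx}=-Te^{-\varphi}$. So $T$ and $R+(R_x/T)_x$ form a complete set of integrals.

\subsection{Exponential systems}
\noindent
Let $F=\sum_a\beta_ae^{\gamma_a(u)}$ be a finite sum, with distinct linear forms $\gamma_a$ and nonzero vectors $\beta_a$. No linear independence is assumed. Let $\Pi$ be the set of $a$ with $\gamma_a(\beta_a)\ne0$, and put $h_a=2\beta_a/\gamma_a(\beta_a)$ for $a\in\Pi$. Consider the conditions

\smallskip
(i) $(\gamma_b(h_a))_{a,b\in\Pi}$ is a Cartan matrix of finite type;

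(ii) $-\gamma_b(h_a)$ is a nonnegative integer for $a\in\Pi$, $b\notin\Pi$;

(iii) $\gamma_b(\beta_a)=0$ for $a\notin\Pi$ and all $b$.

\smallskip
The terms $p_a=\beta_ae^{\gamma_a}$ form a basis of $M$, and $[p_a,\bar p_b]=\delta_{ab}\beta_a$. If $\G(F)$ is finite-dimensional, then $\ad p_a$ is nilpotent. For $b\ne a$, take the least $k$ with $(\ad p_a)^kp_b=0$. Formula (\ref{sl2}) gives $2\gamma_b(\beta_a)+(k-1)\gamma_a(\beta_a)=0$, which implies (ii) and (iii).

For $a\in\Pi$ the elements $p_a,\beta_a,\bar p_a$ span an $sl(2)$, which embeds in $\G/\R$. The image of $p_a$ is a weight vector of degree $1$. So the $\gamma_a$, $a\in\Pi$, come from distinct simple roots, and the $h_a$ map to their coroots. This is (i).

Conversely, assume (i)--(iii). Let $\Hh$ be spanned by the $h_a$, and $W$ by the $\beta_b$ with $b\notin\Pi$. Let $Z$ be a complement to $W$ in $\bigcap_{a\in\Pi}\ker\gamma_a$. After a shift of $\varphi$, the system is a split chain with all $\lambda_j=0$ and $A_{ij}=0$. By Theorem 2 we have

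\medskip\noindent
{\bf Corollary 3.} {\it The system $u_{xy}=\sum_a\beta_ae^{\gamma_a(u)}$ is Darboux integrable if and only if (i)--(iii) hold.}

\medskip
If the matrix $(\gamma_b(\beta_a))$ is nondegenerate, (iii) forces every $a$ into $\Pi$, and we recover the theorem of \cite{SY}.

The contracted chains of \cite{GKK} have the form $(\rho_j)_{xy}=\sum_{i\notin R_c}k_{ji}e^{\rho_i}$, where $R_c$ is the set of contracted nodes. For any generalized Cartan matrix $k$, finite, affine or indefinite, such a chain is Darboux integrable exactly when the remaining nodes form a diagram of finite type. It is then the case $\ell=0$ of (\ref{NF}).

\subsection{Commutative algebras}
\noindent
For several nontrivial blocks we leave the answer in the form (\ref{NF}), (\ref{serre}) and do not give a table. The following example shows what such a table would have to contain.

Let $A$ be a commutative associative algebra of dimension $n$ with unit. Theorem 1 for $sl(2)\otimes A$ shows that $u_{xy}=\exp2u$, $u\in A$, is Darboux integrable. The quotient of $S(V)$ by the annihilator of $F$ is isomorphic to $A$, and its isomorphism class is unchanged by affine changes of $u$. Thus the equivalence problem for Darboux integrable systems contains the classification of commutative algebras, of which there are infinitely many in each dimension $n\ge7$ \cite{Poo}.

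\end{document}
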